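\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{que}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mbar}{\overline{M}}

\begin{document}

\title{Counting plane curves with three multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N10, 14N35, 14H50}
\keywords{Enumerative geometry, multiple point, Caporaso--Harris recursion, space of triangles}

\begin{abstract}
We give a recursive formula for the number of irreducible plane curves of degree $d$ and genus $g$ that have up to three multiple points at unassigned positions and pass through the appropriate number of generic points. The degree, the genus and the multiplicities are arbitrary. Rational curves with one multiple point were counted by Biswas, Chaudhuri, Choudhury, Mukherjee and Paul. Our formula combines localization on Schubert's space of triangles with an equivariant version of the Caporaso--Harris recursion. For example, $953232$ rational sextics with three triple points pass through $14$ generic points.
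\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the oldest problems of enumerative geometry concerns curves of given degree and genus in the complex projective plane $\PP^2$.

\begin{que}
How many irreducible curves of degree $d$ and geometric genus $g$ pass through $3d+g-1$ generic points?
\end{que}

Kontsevich found a recursion for $g=0$ \cite{KM}, and Caporaso and Harris found one for every $g$ \cite{CH}. The curves they count have only nodes. An $m$-fold point whose position is left free imposes $m-2$ further conditions, which leads to the next question.

\begin{que}\label{qu}
How many irreducible curves of degree $d$ and genus $g$ have $k$ points of multiplicities $m_1,\dots,m_k$ at unassigned positions, and pass through $3d+g-1-\sum(m_i-2)$ generic points?
\end{que}

If the positions were assigned, this would be a count on a fixed blow-up of the plane, as in \cite{GP,Va}. With the position unassigned, rational curves with one triple point were counted by Katz, Qin and Ruan, by Vakil, by Ran, by Kock and by Zinger; see \cite{Zi} and the references in \cite{BCCMP}. Biswas, Chaudhuri, Choudhury, Mukherjee and Paul \cite{BCCMP} then answered Question \ref{qu} for $g=0$, $k=1$ and any multiplicity. The results known to us for several multiple points concern curves of large genus. Kerner \cite{Ke} counts curves with two singular points and no additional nodes. The universal polynomials of Li and Tzeng \cite{LT} and of Rennemo \cite{Re} allow any singularities, but the degree must be large compared with all of them, nodes included.

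We answer Question \ref{qu} for $k\le3$, in every degree and genus. Fix integers
\[
d\ge2,\qquad g\ge0,\qquad 0\le m_1,m_2,m_3<d,\qquad \theta_1,\theta_2,\theta_3\in\{0,1,2\}.
\]
The bound $m_i<d$ holds for every irreducible curve of degree $d$, so it is no restriction. Put
\[
\rho=3d+g-1-m_1-m_2-m_3,\qquad r=\rho+6-\theta_1-\theta_2-\theta_3 .
\]
Let $N_{d,g}(m,\theta)$ be the number of tuples $(C,q_1,q_2,q_3)$ such that
\begin{itemize}
\item $C$ is an integral curve of degree $d$ and geometric genus $g$ through $r$ generic points;
\item the points $q_i$ are distinct, and $C$ has multiplicity $m_i$ at $q_i$;
\item $q_i$ lies in a given generic linear subspace of codimension $\theta_i$.
\end{itemize}

\begin{mthm}
For all $d,g,m,\theta$ as above, $N_{d,g}(m,\theta)$ is given by formula \eqref{main}. The terms of that formula are computed by the recursion \eqref{rec}, starting from the base case in Proposition \ref{base}. Every curve counted has an ordinary $m_i$-fold point at $q_i$ and only nodes elsewhere.
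\end{mthm}

Taking $m_i=0$ and $\theta_i=2$ removes the point $q_i$. Thus one or two multiple points are included, and the numbers of \cite{BCCMP} are the case $g=0$, $m_1=m_2=0$, $\theta=(2,2,0)$.

Several ingredients come from earlier work. The idea of letting the centres of a blow-up vary in a family is taken from \cite{BCCMP}. The space of triangles is due to Schubert and Semple, and its torus action was studied by Collino and Fulton \cite{CF}. When the torus weights are set to zero, \eqref{rec} is the recursion of Caporaso--Harris and Vakil \cite{CH,Va}, written as a differential equation in the manner of Getzler \cite{Ge}. Its proof by degeneration follows Cooper and Pandharipande \cite{CP,Co}. The main new step is the treatment of collisions of all three points, where the evident family of blow-ups has spurious solutions.

We do not settle Question \ref{qu} for $k\ge4$. The obstacle is indicated at the end of the next section.

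\section{The idea behind the method}

Consider curves with three triple points. Following \cite{BCCMP}, one would blow up three moving points in succession and count curves of class $dL-3E_1-3E_2-3E_3$ in the fibres. On the fibres where the second and third points both lie on $E_1$, the class $E_1-E_2-E_3$ is effective, and
\[
dL-3E_1-3E_2-3E_3=(dL-5E_1-E_2-E_3)+2(E_1-E_2-E_3).
\]
A five-fold point imposes three conditions, just as three triple points do. So curves with a five-fold point appear among the solutions. For higher multiplicities such unwanted solutions can move in families.

We therefore use a different family. When the three points collide, we magnify the plane so that their triangle keeps its size. The surface then breaks into two components, one of which carries the three blown-up points. A dimension count shows that no fibre of the new family contains too many curves. Hence its virtual count is the true count.

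To evaluate it we localize with respect to a torus. Every fixed fibre contains an invariant rational curve $D$ for which $-K-D$ is nef. Moving the point conditions onto $D$, one at a time, gives a recursion, and nefness leaves only a short list of base cases.

With four colliding points the relevant class would be $2L-E_1-\dots-E_4$. This is negative on a line through three of the points, so our dimension count and our determination of the base cases both break down.

\section{An equivariant version of the Caporaso--Harris recursion}

\subsection{The moduli space}\label{moduli}
Let $T=(\mathbb C^*)^3$ act on $\mathbb C^3$ with weights $t_1,t_2,t_3$, and let $e_1,e_2,e_3\in\PP^2$ be the fixed points. The hyperplane class restricts to $-t_j$ at $e_j$. Put
\[
o=e_3,\qquad \ell=\{x_3=0\},\qquad s_1=t_1-t_3,\qquad s_2=t_2-t_3 .
\]
We view $\PP^2\setminus\ell$ as a vector space $\A^2$ with origin $o$ and weights $s_1,s_2$.

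Let $B^\circ$ be the space of non-collinear triples $(q_1,q_2,q_3)$. A triple determines three sides $\ell_i$, with $\ell_i$ opposite to $q_i$, and a subscheme $Z$ of length three. The \emph{space of triangles} $B$ is the closure of $B^\circ$ in
\[
(\PP^2)^3\times(\check\PP^2)^3\times\operatorname{Hilb}^3(\PP^2).
\]
Let $\Delta\subset B$ be the locus where $Z$ is defined by the square of a maximal ideal. Outside $\Delta$ the scheme $Z$ is curvilinear. We describe three open subsets of $B$.

\smallskip\noindent\emph{Type $+$.} Let $U^+$ be the set where $Z\subset\A^2$ and $Z$ lies on no line. Put $v_i=\ell_i\cap\ell$, and represent $v_i$ by a vector in $\A^2$. We claim that $U^+$ is the product of $\A^2\ni q_1$ with the line bundle $\OO(-1,-1,-1)\otimes(\det\A^2)^{-1}$ over $\ell\times\ell\times\ell$. The fibre coordinate $\tau$ is defined by
\[
q_j-q_k=\tau\det(v_j,v_k)\,v_i\qquad\text{for $(i,j,k)$ in cyclic order}.
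\]
To see this, choose linear coordinates with $v_i=(1,\mu_i)$. For $\tau=1$, the scheme $Z$ is a translate of the divisor $\prod(\mu-\mu_i)=0$ on the parabola
\[
\mu\longmapsto\big(-\mu,\ \mu^2-(\mu_1+\mu_2+\mu_3)\mu\big).
\]
This makes sense for all $\mu_i$. In coordinates centred at $q_1$, a non-collinear $Z$ is given by three equations that express the quadratic monomials as linear forms. For $\tau=1$ these forms are not all zero, as $Z$ is curvilinear. For any other $\tau$ they are multiplied by $\tau$. So $(q_1,v,\tau)\mapsto(q_1,v,Z)$ is a closed embedding, which proves the claim. The locus $\Delta\cap U^+$ is $\{\tau=0\}$.

\smallskip\noindent\emph{Type $-$.} Let $U^-$ be the set where $o\notin Z$ and projection from $o$ embeds $Z$ in $\ell$. Let $v_i\in\ell$ be the image of $q_i$. Then $Z$ is the graph of a section of $\OO_\ell(1)$ over the divisor $v_1+v_2+v_3$, and $\ell_i$ is spanned by the part of $Z$ over $v_j+v_k$. Thus $U^-$ is a vector bundle of rank three over $\ell\times\ell\times\ell$.

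\smallskip\noindent\emph{Type $0$.} Let $U^0$ be the set where $q_3\notin\ell_3$. Its points are given by a line $\ell_3$, a point $q_3$ off it, and arbitrary points $q_1,q_2$ on it. For $i=1,2$, let $v_i$ be the direction of the line $q_3q_i$ at $q_3$.

\smallskip
The translates of $U^+$ and $U^-$ under $\mathrm{PGL}_3$ cover $B$, so $B$ is smooth. At a $T$-fixed point the scheme $Z$ is monomial. Either it is non-curvilinear, or it is collinear, or some $q_i$ lies off $\ell_i$. There are $24$ fixed points of each kind. Up to permuting the coordinates and the labels of the $q_i$, they are the following \emph{standard} ones. Here $\sigma_i\in\{1,2\}$,
\[
\delta_i=s_{3-\sigma_i}-s_{\sigma_i},\qquad \nu=s_{\sigma_1}+s_{\sigma_2}+s_{\sigma_3}-s_1-s_2,
\]
and $\varepsilon_p$ is the product of the weights of $T_pB$, read off from the descriptions above. The monomials $\mathsf m_p$ are used in \eqref{Ip}.
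\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|l|}\hline
type & fixed point $p$ & $\varepsilon_p$ & $\mathsf m_p$\\ \hline
$+$ & $q_i=o$, $v_i=e_{\sigma_i}$, $\tau=0$ & $s_1s_2\delta_1\delta_2\delta_3\,\nu$ & $z_1^{m_1}z_2^{m_2}z_3^{m_3}b_1^d$\\
$-$ & $q_i=e_{\sigma_i}$, $Z\subset\ell$ & $s_1s_2\delta_1\delta_2\delta_3(\nu-s_1-s_2)$ & $z_1^{m_1}z_2^{m_2}z_3^{m_3}$\\
$0$ & $q=(e_{\sigma_1},e_{\sigma_2},o)$, $\ell_3=\ell$ & $(s_1s_2)^2\delta_1\delta_2$ & $z_1^{m_1}z_2^{m_2}b_1^{m_3}$\\ \hline
\end{tabular}
\end{center}

\smallskip
Next we attach to each point $p$ of these charts a surface $X_p$, a map $\phi:X_p\to\PP^2$ and a curve $D\subset X_p$. For $p\notin\Delta$, blow up in turn the subschemes $q_1\subset q_1+q_2\subset Z$. Locally these are divisors on a smooth curve, so each step blows up a section of the family. We get a smooth family of surfaces, with line class $L$ and total exceptional classes $E_1,E_2,E_3$. In type $+$ let $D=\ell$. In type $0$ let $D=E_3$. In type $-$ blow up $o$ as well, and let $D$ be its exceptional curve. In each case we regard the $v_i$ as points of $D$.

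\begin{lem}\label{nef}
For $p\notin\Delta$, the classes $M=-K-D$ and $-K$ on $X_p$ are nef and have positive square.
\end{lem}

\begin{proof}
In type $+$, $M$ is the class of the strict transform of the parabola, and $M^2=1$. In the other types $F=L-D$ is nef. In type $0$ we have $M=2F+\ell_3$, with $M\cdot\ell_3=1$ and $M^2=3$.

In type $-$ we have $M^2=2$. If $Z$ lies on a line with strict transform $R$, then $M=2F+R$ and $M\cdot R=0$. Otherwise take a linear form $A_1(x_1,x_2)$ vanishing at no $v_i$. Then $Z$ lies on a conic $x_3A_1=A_2(x_1,x_2)$, which is smooth since $Z$ is not collinear. Its strict transform $F'$ has square zero, and $M=F+F'$.

Finally, $-K=M+D$, $-K\cdot D>0$ and $K^2\ge5$.
\end{proof}

We call an irreducible curve of $M$-degree zero a \emph{null curve}. By the Hodge index theorem each $X_p$ has only finitely many. Note that $M\cdot D=2$.

It remains to define $X_p$ for $p\in\Delta\cap U^+$. Translate so that $q_1=o$, and let $X$ be the surface with the same $v_i$ and $\tau=1$. Put
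\begin{equation}\label{Y}
\mathcal Y=\operatorname{Bl}_{\ell\times0}(X\times\A^1),\qquad \phi(x,\tau)=(\tau x_1:\tau x_2:x_3).
\end{equation}
Then $\phi$ is a morphism, and the fibres over $\tau\ne0$ are the surfaces already defined. The fibre over $0$ is $X_p=X\cup\F_1$, where $\ell\subset X$ is glued to the exceptional curve $E\subset\F_1$. The map $\phi$ contracts $X$ to $o$ and identifies $\F_1$ with $\operatorname{Bl}_o\PP^2$. Set $D=\phi^{-1}(\ell)$. This construction works in families, locally in the $v_i$. If $p$ is fixed, then $T$ preserves the $\tau$-line through $p$ and acts on $\mathcal Y$.

\subsection{The recursive formula}
Let $p$ be a standard fixed point. Then $D$ is equivariantly identified with $\ell$. Put
\[
P=\phi^*[o],\qquad \xi=[e_2]\in A^1_T(D),\qquad \gamma_w=b_w+a_w\xi\quad(w\ge1),
\]
where the $a_w,b_w$ are variables. Define
\[
\Phi_p=\sum_{g,\ \beta\ne0}\ \sum_{(n,k)\ne(0,0)}\ \sum_{w_1,\dots,w_k}
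\frac{\lambda^{g-1}u^n}{n!\,k!}\,y^{\beta\cdot L}\prod_i z_i^{\beta\cdot E_i}\;
\big\langle P^n\,\big|\,\gamma_{w_1},\dots,\gamma_{w_k}\big\rangle_{g,\beta}.
\]
The bracket is the connected equivariant Gromov--Witten invariant of $X_p$ relative to $D$. It has $n$ interior insertions $P$, and $k$ contact points of orders $w_j$ with insertions $\gamma_{w_j}$, where $\sum w_j=\beta\cdot D$. In type $0$ the variable $z_3$ is omitted. In type $+$ the invariants of $X\cup\F_1$ are defined by the gluing rule (F3) of Section \ref{facts}.

\begin{thm}\label{recthm}
Put $(Q,\epsilon)=(y,1)$ in type $+$, and $(Q,\epsilon)=(1,-1)$ in types $-$ and $0$. Then $\Phi=\Phi_p$ satisfies
\begin{align}
\frac{\partial\Phi}{\partial u}={}&\sum_{w\ge1}w\Big((b_w+s_1a_w)\frac{\partial\Phi}{\partial a_w}+s_2b_w\frac{\partial\Phi}{\partial b_w}\Big)\nonumber\\
&+\frac Q\lambda\,[\zeta^{\epsilon}]\exp\Big(\sum_{w\ge1}a_w\zeta^w+\widetilde\Phi-\Phi\Big).\label{rec}
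\end{align}
Here $\widetilde\Phi$ is obtained from $\Phi$ by replacing every $b_w$ by $b_w+\lambda w\zeta^{-w}$, and square brackets extract a coefficient.
\end{thm}

For the base case, put
\[
\Gamma_1(x)=\sum_{w\ge1}\frac{(-1)^{w-1}}{w^2}\,b_wx^w,\qquad
\Gamma_2(x)=\sum_{w\ge1}\frac{(-1)^{w-1}}{w^2}\big(b_w+(s_1-s_2)a_w\big)x^w .
\]

\begin{prp}\label{base}
In type $+$,
\begin{align*}
\lambda\,\Phi_p|_{u=0}={}&y(z_1+z_2+z_3)a_1+y^2z_1z_2z_3\big(\tfrac12a_1^2+a_2\big)\\
&+\Gamma_{\sigma_1}(yz_2z_3)+\Gamma_{\sigma_2}(yz_1z_3)+\Gamma_{\sigma_3}(yz_1z_2).
\end{align*}
In type $-$,
\[
\lambda\,\Phi_p|_{u=0}=(y+y^2z_1z_2z_3)a_1+\Gamma_{\sigma_1}(yz_1)+\Gamma_{\sigma_2}(yz_2)+\Gamma_{\sigma_3}(yz_3).
\]
In type $0$ the last formula holds with $z_3=0$.
\end{prp}

Equation \eqref{rec} expresses the coefficient of $u^{n+1}y^d$ as a finite sum of terms involving lower powers of $u$. Together with Proposition \ref{base}, it therefore computes $\Phi_p$. For a standard fixed point define
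\begin{equation}\label{Ip}
I_p=r!\,\big[u^r\lambda^{g-1}y^d\,\mathsf m_p\big]\big(e^{dt_3u}\,\Phi_p\big)\in\mathbb Q[t_1,t_2,t_3],
\end{equation}
where variables that do not appear in the monomial have exponent zero. At the other fixed points, $I_p$ and $\varepsilon_p$ are obtained by the corresponding permutations of the $t_j$ and the $m_i$. Write $t(e_j)=t_j$. Our formula is
\begin{equation}\label{main}
N_{d,g}(m,\theta)=\sum_{p\in B^T}\frac{I_p}{\varepsilon_p}\,\prod_{i=1}^3\big(-t(q_i)\big)^{\theta_i}.
\end{equation}
It is proved in Section \ref{corr}. In particular the sum does not depend on the $t_j$, which may be given any numerical values with all $\varepsilon_p\neq0$.

\subsection{Proofs of the recursion and of the base case}
The general facts (F1)--(F4) used below are stated in Section \ref{facts}.

\begin{proof}[Proof of Theorem \ref{recthm}]
Differentiating in $u$ singles out one insertion $P$. Restriction to the fixed points of $\PP^2$, or of $\operatorname{Bl}_o\PP^2$, shows that
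\[
P=[e_1]+s_1[D]+\text{constant},
\]
where $[e_1]$ is the class in $X_p$ of the point $e_1\in D$. The constant is $s_1s_2$ in type $+$ and zero otherwise. It contributes nothing, by the fundamental class axiom. By the divisor axiom, $s_1[D]$ contributes
\begin{equation}\label{term1}
s_1\sum_w w\,(a_w\partial_{a_w}+b_w\partial_{b_w})\Phi .
\end{equation}

To treat $[e_1]$, degenerate $X_p$ to the normal cone of $D$; in type $+$ this takes place inside the component $\F_1$. The special fibre is $X_p\cup\mathsf R$. Here $\mathsf R\to D$ is a ruled surface, attached along a section $D_0$, and the opposite section $D_\infty$ is the new relative divisor. Specialize $[e_1]$ to the point of $D_\infty$ over $e_1$, and extend the other insertions $P$ by pull-back. Since $P|_D$ is a constant, the terms in which one of these lies on $\mathsf R$ vanish.

Consider a connected curve in $\mathsf R$ of genus $g'$ and degree $c$ over $D$, with $k$ contact points on $D_0\cup D_\infty$ and with $j\in\{0,1\}$ insertions $[e_1]$. The class $-K_{\mathsf R}-D_0-D_\infty$ is twice a fibre. So the contribution of the curve, pushed forward to $D^k$, has codimension $1+j-g'-2c$.

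Suppose $c=0$. The curve covers a fibre, so $k\ge2$. The class is supported on the small diagonal if $j=0$, and at $(e_1,\dots,e_1)$ if $j=1$. This support has codimension $k-1+j$, so (F1) forces $g'=0$ and $k=2$. If $c>0$, then (F1) forces $c=j=1$ and $g'=0$. By (F1) again, the three remaining classes are determined by non-equivariant numbers, which are well known \cite{CP,Co}:
\begin{enumerate}[(i)]
\item A totally ramified cover of a fibre, of degree $w$, gives $1/w$ times the diagonal of $D\times D$.
\item The same cover with the insertion gives $[(e_1,e_1)]$.
\item A section with the insertion gives $[D^k]$, since a rational section of a line bundle on $D$ is determined by its divisor and one value.
\end{enumerate}

Now apply (F3). Together with its gluing factor $w$, a curve (i) acts as the identity. A curve (ii) replaces one insertion $\gamma_w$ by
\[
w\,[e_1]\,\gamma_w=w\,b_w(\xi+s_2-s_1),
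\]
where $[e_1]$ is now taken in $D$. These terms sum to $\sum_w wb_w(\partial_{a_w}+(s_2-s_1)\partial_{b_w})\Phi$. Adding \eqref{term1} gives the first line of \eqref{rec}.

A section (iii) adds $D$ to the curve class and has genus zero, which gives the factor $Q/\lambda$. Each of its contacts of order $w$ with $D_\infty$ contributes $\int_D\gamma_w=a_w$. Each contact of order $w$ with $D_0$ is a node. It places the class $1$ on the $X_p$ side, has gluing factor $w$, and adds one to the exponent of $\lambda$. Every connected curve on the $X_p$ side must meet the section at least once, so these curves are enumerated by $\exp(\widetilde\Phi-\Phi)$. Finally, the total contact of the section with $D_\infty$ minus that with $D_0$ is $D^2=\epsilon$. This gives the second line of \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
In type $+$ the component $\F_1$ carries no insertion when $u=0$. By the preceding proof it acts as the identity, and we may replace $(X_p,D)$ by $(X,\ell)$. So in every type the pair is a fibre of our smooth family over $U$, where $U$ is $U^+\setminus\Delta$, $U^-$ or $U^0$.

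Push the virtual class with $k\ge1$ contacts forward to $D^k$. The result has codimension $1-g-M\cdot\beta$, so only $M\cdot\beta\in\{0,1\}$ can occur. As $M\cdot D=2$, no component of such a relative map dominates $D$. On a general fibre of the family, $|M|$ maps the surface onto a plane, a smooth quadric or a cubic scroll, in types $+$, $-$ and $0$ respectively, and it maps $D$ to a conic. The null curves of that fibre are the sides $\ell_i$ in type $+$, the lines $oq_i$ in type $-$, and the lines $q_3q_1$, $q_3q_2$ in type $0$. They are disjoint $(-1)$-curves, and they meet $D$ transversally at the points $v_i$.

Suppose $M\cdot\beta=0$. On every fibre the contact points lie on null curves, hence in a finite set. So the class vanishes unless $g=0$ and $k=1$. In that case the class for the whole family has dimension $\dim U$, and its support is finite over $U$. By (F1) it is determined by a general fibre. There $\beta$ must be $w$ times the $i$-th null curve. The $w$-fold covers of such a curve, totally ramified over $D$, contribute $(-1)^{w-1}/w^2$; see \cite{BP} and \cite[Section 7]{CP}. Hence the class for the family is this multiple of the section $v_i$. On our fibre $v_i=e_{\sigma_i}$, and
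\[
\gamma_w|_{e_1}=b_w,\qquad \gamma_w|_{e_2}=b_w+(s_1-s_2)a_w .
\]
This gives the terms $\Gamma_{\sigma_i}$.

Suppose $M\cdot\beta=1$. Then $g=0$ and the class is a rational multiple of $[D^k]$. By (F2), the coefficient counts maps to a general fibre with general contact points. A component covering a null curve would force a contact at some $v_i$. So the map is an isomorphism onto the strict transform of a line in the plane, quadric or scroll. It is unobstructed and counts once. The lines that meet $D$ at general points are as follows.
\begin{itemize}
\item In the plane, the secants and the tangents of the conic have class $2L-\sum E_i$ and give $\frac12a_1^2$ and $a_2$. The lines through $v_i$ have class $L-E_i$ and give $a_1$.
\item In the quadric, the two rulings have classes $L-D$ and $2L-D-\sum E_i$, and each gives $a_1$.
\item In the scroll, the ruling has class $L-D$ and gives $a_1$.
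\end{itemize}
These are the remaining terms.
\end{proof}

The absolute invariants of $X_p$ can be read from $\Phi_p$. From now on $\beta=dL-\sum m_iE_i$, so that $-K\cdot\beta\ge3$ and $\rho=-K\cdot\beta+g-1$.

\begin{lem}\label{abs}
For a standard fixed point $p$,
\[
\sum_{n\ge0}\frac{u^n}{n!}\langle P^n\rangle^{X_p}_{g,\beta}=\big[\lambda^{g-1}y^d\,\mathsf m_p\big]\Phi_p .
\]
\end{lem}

\begin{proof}
Use the degeneration to $X_p\cup\mathsf R$, with $\mathsf R$ now relative to $D_0$ only. As before, no insertion lies on $\mathsf R$. A connected curve in $\mathsf R$ of genus $g'$, degree $c$ over $D$ and total contact $w$ gives a class of codimension $1-g'-w-c(2+D^2)$. This is negative except in two cases. One is a fibre mapped with degree one. The other is $c=1$, $w=0$, $D^2=-1$; it would be the whole curve, which is impossible as $d>0$. So all $\beta\cdot D$ contacts have order one and carry the class $1$. The term $(n,k)=(0,0)$ omitted from $\Phi_p$ vanishes because $\rho>0$.
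\end{proof}

\subsection{Remarks on the intersection theory used}\label{facts}
We use equivariant Chow groups with rational coefficients \cite{EG}. The constructions below are canonical, and so are equivariant whenever $T$ acts.

\begin{enumerate}
\item[(F1)] An equivariant class of dimension $n$ on an invariant closed set of dimension at most $n$ is a rational combination of its $n$-dimensional components. The coefficients are those of the underlying non-equivariant class. In particular, the class is zero if the set has dimension less than $n$.

\item[(F2)] For a smooth projective family over a smooth base $U$, the stable maps to the fibres form a stack proper over $U$. It has a virtual class that is compatible with base change \cite{BF}. The same holds relative to a smooth family of divisors \cite{Li}.

\item[(F3)] Let $\mathcal Y\to\A^1$ be a projective family with smooth total space, whose only singular fibre is a transverse union $Y_1\cup Y_2$ of smooth surfaces. There is a moduli stack of maps, proper over $\A^1$, whose virtual class restricts to the usual one on the smooth fibres. Over $0$, a map is a pair of relative maps to $Y_1$ and $Y_2$ with matching contact points and matching orders $w_1,\dots,w_k$. The virtual class over $0$ is the sum, over all splittings with ordered contacts, of the products of the relative classes cut by the diagonals, with weight $w_1\cdots w_k/k!$ \cite{Li}.

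\item[(F4)] Let $\PP_d$ be the space of plane curves of degree $d$. Normalize its hyperplane class $H$ to restrict to $\sum n_jt_j$ at the monomial $\prod x_j^{n_j}$. A family of maps $f$ of degree $d$ to $\PP^2$, with universal curve $\pi$, defines a morphism $\mathsf c$ to $\PP_d$ by taking the divisor of $Rf_*\OO$ \cite{KnM}. The curves through $o$ form a hyperplane of class $H-dt_3$. Its equation pulls back to the determinant of $R\pi_*Lf^*\OO_o$. By Grothendieck--Riemann--Roch, $\mathsf c^*H=\pi_*f^*[o]+dt_3$.
\end{enumerate}

\section{The correspondence theorem}\label{corr}

\begin{thm}\label{corrthm}
The number $N_{d,g}(m,\theta)$ is finite and satisfies \eqref{main}. The curves counted have an ordinary $m_i$-fold point at $q_i$ and only nodes elsewhere.
\end{thm}

Let $W\subset B\times\PP_d$ be the closure of the set of pairs $(q,C)$, where $q\in B^\circ$ and $C$ is integral, of genus $g$, and of multiplicity $m_i$ at $q_i$. We will show that the virtual classes of our families push forward to $[W]$. The first two lemmas are standard deformation theory; compare \cite[Section 2]{CH} and \cite{Va}.

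\begin{lem}\label{dim}
Let $E$ be a smooth curve, possibly empty, on a smooth projective surface, and let $\alpha$ be a class with $-(K+E)\cdot\alpha>0$. Consider a family of integral curves of class $\alpha$ and genus $g'$, not contained in $E$. Suppose that each has at most $k$ branches meeting $E$ outside a fixed finite set. Then the family has dimension at most $-(K+E)\cdot\alpha+g'-1+k$.
\end{lem}

\begin{proof}
Let $f$ be the normalization map of a general member, with source $C$. The map $\dot f\mapsto\dot f\wedge df$ embeds the tangent space of the family in $H^0(K_C-f^*K)$. At a branch with contact order $w$, these sections vanish to order at least $w-1$, and at least $w$ if the point of contact is fixed. The line bundle that remains has degree greater than $2g'-2$, and Riemann--Roch gives the bound.
\end{proof}

\begin{lem}\label{gen}
Let $p\notin\Delta$. Every component of the family of integral curves of class $\beta$ and genus $g$ on $X_p$ has dimension $\rho$. The normalization of its general member is an unobstructed stable map without automorphisms. On the blow-up of three non-collinear points, the general member is nodal and transverse to the $E_i$.
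\end{lem}

\begin{proof}
The dimension is at least the virtual dimension $\rho$, and at most $\rho$ by Lemma \ref{dim}. So the sections $\dot f\wedge df$ fill $H^0(K_C-f^*K)$. This bundle has degree at least $2g+1$, hence no base point. Therefore $f$ is an immersion, and its normal bundle $K_C-f^*K$ has no $H^1$.

If $-K\cdot\beta\ge4$, sections of the normal bundle take arbitrary values on any divisor of degree three. One can then move a branch off a triple point, separate two tangent branches, remove a tangency with $E_i$, or move a node off $E_i$. So none of these occurs on a general member. If $-K\cdot\beta=3$, then $K^2=6$, the Hodge index theorem and adjunction give $\beta^2=1$ and arithmetic genus zero. The linear system is then free of base points, and Bertini's theorem applies.
\end{proof}

The next lemma rules out spurious solutions.

\begin{lem}\label{bound}
Let $f$ range over maps of class $\beta$ from connected nodal curves of arithmetic genus $g$ to $X_p$, and consider the plane cycles $\mathsf c(\phi\circ f)\in\PP_d$.
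\begin{enumerate}[(a)]
\item If $p\notin\Delta$, these cycles form a set of dimension at most $\rho$. If $-K$ is ample, those that do not come from integral curves of class $\beta$ and genus $g$ form a set of smaller dimension.
\item Let $p\in\Delta$, so that $X_p=X\cup\F_1$, and understand $\beta$ as a numerical class on $\mathcal Y$. The maps that send no connected component of $f^{-1}(X)$ to a point give a set of dimension at most $\rho$.
\item The condition in \textup{(b)} holds for the maps in \textup{(F3)}, after contracting the expanded components of the target. It also holds for limits of stable maps with smooth source over $U^+\setminus\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{nef} and the Hodge index theorem, only finitely many integral curves have $K$-degree zero. Let the other components of the image have classes $\alpha_1,\dots,\alpha_n$ and genera $g_1,\dots,g_n$. Then $n\ge1$, $\sum -K\cdot\alpha_i\le-K\cdot\beta$ and $\sum g_i\le g$. By Lemma \ref{dim} the dimension is at most
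\[
\sum_i(-K\cdot\alpha_i+g_i-1)\le\rho-(n-1).
\]
If $-K$ is ample, dimension $\rho$ requires $n=1$, $\alpha_1=\beta$ and $g_1=g$.

(b) Let $A_1,\dots,A_n$ be the normalizations of the components on which $\phi\circ f$ is not constant, and let $g_i$ be their genera. Let $G_1,\dots,G_l$ be the connected components of $f^{-1}(X)$. Let $k_j$ be the number of points of the $A_i$ that lie on $G_j$. These are all the points of the $A_i$ that map to $E$. Since the source is connected and $d>0$, each $k_j\ge1$. The dual graph gives
\begin{equation}\label{genus}
\sum_i(g_i-1)+\sum_j(k_j-1)\le g-1 .
\end{equation}
The inverse of the relative dualizing sheaf of $\mathcal Y$ restricts to $M$ on $X$, and to the ample class $M'=-K_{\F_1}-E=3L-2E$ on $\F_1$. Hence
\begin{equation}\label{degree}
\sum_iM'\cdot f_*A_i+\sum_jM\cdot f_*G_j=-K\cdot\beta .
\end{equation}
If $M\cdot f_*G_j=0$, then $f(G_j)$ is a union of null curves, because it is not a point. In that case its $k_j$ points map to a fixed finite subset of $E$, and we put $k_j'=0$. Otherwise we put $k_j'=k_j$.

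Apply Lemma \ref{dim} to the images of the $A_i$. Passing from $A_i$ to its image cannot increase the $M'$-degree, the genus or the number of branches. By \eqref{genus} and \eqref{degree}, the dimension is therefore at most
\[
\sum_i(M'\cdot f_*A_i+g_i-1)+\sum_jk_j'\ \le\ \rho+\sum_j\big(1+k_j'-k_j-M\cdot f_*G_j\big).
\]
The $j$-th term of the last sum is $1-k_j$ if $M\cdot f_*G_j=0$, and $1-M\cdot f_*G_j$ otherwise. As $M$ is nef, no term is positive.

(c) For a map as in (F3), matching of contact orders shows that $\ell\cdot f_*G_j$, computed in $X$, is the total contact order of the adjacent branches with $E$. This is positive. For a one-parameter limit, the divisor swept out by the components $X$ pulls back to an effective Cartier divisor on the total space of the family of curves. Its support $\bigcup G_j$ is a proper part of the special fibre. The intersection form on a proper part of a fibre is negative definite, so this divisor has negative degree on some component of each $G_j$. In both cases $G_j$ is not contracted.
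\end{proof}

\begin{prp}\label{fibre}
For a standard fixed point $p$, with inclusion $i_p$ in $B$,
\[
i_p^![W]=\mathsf c_*[\mbar_g(X_p,\beta)]^{\mathrm{vir}}\quad\text{in } A^T_\rho(\PP_d).
\]
\end{prp}

\begin{proof}
Let $U$ be $U^-$, $U^0$ or $U^+\setminus\Delta$. Push the virtual class of the family over $U$ forward to $U\times\PP_d$. The result has dimension $6+\rho$. By Lemma \ref{bound}(a), its support has fibres of dimension at most $\rho$. By (F1) it is a combination of components that dominate $U$, so it is determined by a general fibre. There $-K$ is ample, and Lemmas \ref{gen} and \ref{bound}(a) show that the cycle is $[W|_U]$. In type $-$ we use here that a general curve in any component of $W$ avoids $o$, which holds since $W$ is invariant under $\mathrm{PGL}_3$. By (F2), this proves the proposition in types $-$ and $0$.

In type $+$, let $j:\A^1\to U^+$ be the $\tau$-line through $p$. Compare $j^![W]$ with the push-forward to $\A^1\times\PP_d$ of the virtual class (F3) of the family \eqref{Y}. Both classes have dimension $\rho+1$. Every point of $W$ over $p$ is the cycle of a limit of stable maps with smooth source. So by Lemma \ref{bound}, both classes are supported on an invariant closed set whose fibres over $\A^1$ have dimension at most $\rho$. By (F1) they are determined by their restrictions to $\tau\ne0$, and there they agree by the first paragraph. Now restrict to $\tau=0$.
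\end{proof}

\begin{proof}[Proof of Theorem \ref{corrthm}]
Let $h_i$ be the pull-back to $B$ of the hyperplane class under $q_i$. We first show that
\begin{equation}\label{int}
N_{d,g}(m,\theta)=\int_W h_1^{\theta_1}h_2^{\theta_2}h_3^{\theta_3}H^r .
\end{equation}
By Lemma \ref{gen}, $W$ is empty or of pure dimension $6+\rho$, and a dense open subset $W'$ consists of integral curves of genus $g$ with the stated singularities. The set $W\setminus W'$ has smaller dimension. So has the set of tuples with distinct collinear $q_i$, again by Lemma \ref{gen}.

By Kleiman's transversality theorem, generic linear conditions on the $q_i$ cut $W'$ in a generically reduced scheme $V$ of dimension $r$, and cut the other two sets in smaller dimension. No curve passes through every point, so $r$ generic point conditions remove those two sets and the singular locus of $V$. The space of members of $V$ with $r$ marked points is generically reduced of dimension $2r$. By generic smoothness, its general fibre over $(\PP^2)^r$ is finite and reduced. This proves \eqref{int} and the statement about singularities.

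The localization formula on $B$ \cite{EG} turns \eqref{int} into
\[
\sum_{p\in B^T}\frac{\prod_i(-t(q_i))^{\theta_i}}{\varepsilon_p}\int_{\PP_d}H^r\cap i_p^![W].
\]
For a standard $p$, Proposition \ref{fibre} and (F4) show that the integral equals
\[
\sum_n\binom rn(dt_3)^{r-n}\langle P^n\rangle^{X_p}_{g,\beta}.
\]
By Lemma \ref{abs} this is $I_p$. The other fixed points follow by symmetry.
\end{proof}

\section{Checks in low degree}

In this section $g=0$. For a list $\Omega$ of $n+1$ weights put
\[
\mathcal E(\Omega)=\sum_{k\ge0}\mathrm h_k(\Omega)\,\frac{u^{n+k}}{(n+k)!},
\]
where $\mathrm h_k$ is the complete symmetric polynomial. This is the convolution of the functions $e^{\omega u}$ for $\omega\in\Omega$. Let $S_n$ be the list of the weights $is_1+(n-i)s_2$ for $0\le i\le n$. The flow of the first line of \eqref{rec}, evaluated at $a_1=0$, carries $a_1^n/n!$ to $b_1^n\,\mathcal E(S_n)$. This makes small cases easy to integrate. Below, ``the coefficient'' means $[\lambda^{-1}y^d\mathsf m_p]\Phi_p$.

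\subsection{One point of multiplicity $d-1$}
If $m_1=m_2=0$, then $W$ is pulled back by $q_3$, so $I_p$ depends only on $q_3$. For $\theta=(2,2,\theta_3)$, formula \eqref{main} reduces to the sum of $(-t_3)^{\theta_3}I_p/(s_1s_2)$ over the cyclic permutations of the $t_j$, with $p$ of type $0$. For $m_3=d-1$ the coefficient is $\mathcal E(S_{d-1}\cup S_d)$. For $\theta_3=2,1,0$ we obtain
\[
1,\qquad d(d-1),\qquad \tfrac12(d+1)d(d-1)(d-2).
\]
For $d=4,\dots,9$ the last expression is $60$, $180$, $420$, $840$, $1512$, $2520$. All three agree with the tables in \cite[Section 5.3]{BCCMP}.

\subsection{Quartics with three labelled nodes}
Take $d=4$, $m=(2,2,2)$ and $\theta=(0,0,0)$. Put $\omega=\sum_is_{3-\sigma_i}$, where $i\le3$ in type $+$ and $i\le2$ in type $0$. The coefficient is $\mathcal E(\Omega)$, with $\Omega$ as follows. The last column is the total contribution of each type to \eqref{main} at $t=(-3,-1,3)$.
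\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|r|}\hline
type & $\Omega$ & contribution\\ \hline
$+$ & $S_4\cup\{\omega\}$ & $1903273/30$\\
$-$ & $S_2\cup S_1\cup S_0$ & $-4096433/30$\\
$0$ & $S_2\cup(S_1+\omega)\cup\{2\omega\}$ & $230476/3$\\ \hline
\end{tabular}
\end{center}
The sum is $3720=3!\cdot620$. This is Kontsevich's number of rational quartics, multiplied by the number of ways to label the nodes.

\subsection{Sextics with three triple points}
Take $d=6$, $m=(3,3,3)$ and $\theta=(0,0,0)$, so that $r=14$. The coefficient is $(12\,\partial_u-\kappa)\,\mathcal E(\Omega)$, with $\Omega$ and $\kappa$ as in the table. The factor $12$ is expected, since the Cremona transformation centred at the three points turns these curves into nodal cubics. The last two columns give the contributions for two choices of $t$.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.4}
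\begin{tabular}{|c|l|l|r|r|}\hline
type & $\Omega$ & $\kappa$ & $(-4,-1,5)$ & $(-5,-2,7)$\\ \hline
$+$ & $S_6\cup(S_2+\omega)$ & $16(s_1+s_2)+10\omega$ & $-24592292$ & $-38753417$\\
$-$ & $\bigcup_{j=0}^3S_j$ & $12(s_1+s_2)$ & $540704$ & $-3071146$\\
$0$ & $\bigcup_{j=0}^3(S_{3-j}+j\omega)$ & $12(s_1+s_2+\omega)$ & $29770980$ & $47543955$\\ \hline
\end{tabular}
\end{center}
Both columns add up to $5719392$. Dividing by $3!$, we find $953232$ rational sextics with three triple points through $14$ generic points.

\end{document}
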